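\documentclass[11pt]{report}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[chapter]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\M}{\mathcal M}
\newcommand{\Mt}{\widetilde{\mathcal M}}
\newcommand{\rk}{\operatorname{rk}}

\begin{document}

\title{Boundedness and regularity for freely independent polynomial statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider free selfadjoint random variables, about whose distributions nothing is assumed, and two polynomials in these variables which are free from each other. We prove that a variable must be bounded if it is the last letter of a nondegenerate monomial of highest degree in each of the polynomials. This is a free analogue of Zinger's theorem on independent polynomial statistics. In particular, a free sample has a compactly supported distribution as soon as two nonconstant polynomial statistics, one of them symmetric, are free. As a consequence, we remove all moment conditions from the characterization of the semicircle law by freeness of a linear and a quadratic form, previously known for variables of finite variance. We also show that if the sample mean is free from a nonscalar polynomial statistic of any degree, then the underlying distribution has a continuous, piecewise algebraic density. The proof of boundedness rests on an estimate at infinity for the conditional expectation of the resolvent of a polynomial.
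\end{abstract}

\tableofcontents

\chapter*{Introduction}
\addcontentsline{toc}{chapter}{Introduction}

Two functions of the same independent observations are rarely independent, and when they are, this imposes severe restrictions on the distribution of the observations. The best known example is that the mean and the variance of a sample are independent only for normal populations. This was first proved under moment conditions, which were removed by Kawata and Sakamoto \cite{KS}. The general reason why such conditions are superfluous was found by Zinger \cite{Zinger}: if two polynomials in independent random variables are independent, and each polynomial contains every variable raised to its full degree, then the variables have moments of all orders. An account of the classical theory is given in \cite{KLR}.

The same questions can be asked about operators, with freeness in the role of independence and the semicircle law in the role of the normal law. Since moment conditions are the point at issue, we need a framework which allows unbounded operators.

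\begin{definition}\label{space}
A tracial $W^*$-probability space $(\M,\tau)$ consists of a von Neumann algebra $\M$ and a faithful normal tracial state $\tau$ on it. A random variable is a closed, densely defined operator affiliated with $\M$; the set of these is denoted by $\Mt$. If $X\in\Mt$ is selfadjoint, $W^*(X)$ is the von Neumann algebra generated by its spectral projections $\chi_B(X)$, and the distribution of $X$ is the probability measure $B\mapsto\tau(\chi_B(X))$ on $\mathbb R$.
\end{definition}

Thus $X$ is bounded exactly when its distribution has compact support.

\begin{definition}\label{free}
Let $\mathcal A_j$ be unital subalgebras of $\M$. A reduced word is a product $a_1\cdots a_l$, $l\ge1$, in which $a_i\in\mathcal A_{j_i}$, $\tau(a_i)=0$, and $j_i\ne j_{i+1}$. The subalgebras are free if all reduced words have trace zero. Selfadjoint random variables $X_j$ are free if the algebras $W^*(X_j)$ are free.
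\end{definition}

\begin{definition}\label{statistic}
Let $X=(X_1,\dots,X_n)$ be a tuple of free selfadjoint random variables. A polynomial statistic is a random variable $P(X)$, where $P=P^*\in\mathbb C\langle x_1,\dots,x_n\rangle$ is a polynomial in noncommuting selfadjoint indeterminates. We call $P$ symmetric if it is invariant under permutations of the indeterminates. If all the $X_j$ have distribution $\mu$, we call $X$ a free sample from $\mu$.
\end{definition}

Freeness was introduced by Voiculescu (see \cite{VDN}), and was extended to unbounded variables by Bercovici and Voiculescu \cite{BV}.

Free pairs of \emph{linear} statistics are well understood. Nica \cite{Nica} proved the analogue of Bernstein's theorem, and Lehner \cite{Lehner} showed that the analogue of the Darmois--Skitovich theorem fails for three variables. Chistyakov and G\"otze \cite{CG} described all distributions for which two finite linear forms are free.

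Much less is known once a statistic is nonlinear. Hiwatashi, Nagisa and Yoshida \cite{HNY} characterized the semicircle law, among compactly supported laws, by the freeness of a linear and a quadratic form, such as the sample mean and the sample variance. Chistyakov, G\"otze and Lehner \cite{CGL} extended this to laws with finite variance. The related regression problems were likewise solved first for bounded variables \cite{BB}, and then under the assumption of finite variance \cite{EFS}. To our knowledge, it has remained open whether the moment condition in \cite{CGL} can be dropped, and no counterpart of Zinger's theorem was available in any degree above one.

We prove such a counterpart for polynomials of all degrees. Its conclusion is boundedness, and not merely the existence of moments. Its hypothesis on the polynomials is weaker than Zinger's, and holds automatically for a free sample when one of the polynomials is symmetric. We retain from the classical argument the observation that one very large variable should make both statistics large. In the free case this cannot be verified pointwise, and the main work lies in proving it when the other variables have arbitrarily heavy tails.

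The paper has two chapters. The first deals with boundedness. In Section \ref{s11} we show that monomials in unbounded free variables satisfy no unexpected linear relations (Proposition \ref{independence}). In Section \ref{s12} we use this to estimate the resolvent of a polynomial statistic on the spectral subspaces where one variable is large (Theorem \ref{escape}). The boundedness result, Theorem \ref{main}, is proved in Section \ref{s13}, together with its consequences for free samples and for infinite linear forms.

The second chapter concerns free samples. In Section \ref{s21} we prove that if some nonscalar polynomial statistic is free from the sample mean, then the distribution of the sample has a continuous, piecewise algebraic density (Theorem \ref{regularity}). In Section \ref{s22} we characterize the semicircle law, with no moment conditions, by statistics of degree two (Theorems \ref{quadratic} and \ref{degreetwo}).

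\chapter{Boundedness properties for free pairs of polynomial statistics}

In this chapter $X=(X_1,\dots,X_n)$ denotes a tuple of free selfadjoint random variables with arbitrary distributions. The first two sections treat a single polynomial in $X$. The freeness of two polynomials enters only in the third.

\section{Linear independence for monomials in free random variables}\label{s11}

We first collect the properties of $\Mt$ that will be needed. A sequence $T_k\in\Mt$ converges to zero in measure if $\tau(\chi_{(\varepsilon,\infty)}(|T_k|))\to0$ for every $\varepsilon>0$. The rank of $T\in\Mt$ is $\rk T=\tau(\chi_{(0,\infty)}(|T|))$, and $\|T\|_2=\tau(T^*T)^{1/2}$. The following facts are standard; see \cite{Nelson} and \cite{BV}.

\begin{theorem}\label{affiliated}
\begin{enumerate}
\item[{\rm(1)}] With the closures of the usual sum and product, and with convergence in measure, $\Mt$ is a complete Hausdorff topological $*$-algebra. Elements with $T=T^*$ in this algebra are selfadjoint operators.
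\item[{\rm(2)}] We have $\rk(S+T)\le\rk S+\rk T$ and $\rk(ST)\le\min\{\rk S,\rk T\}$.
\item[{\rm(3)}] If $\rk T_k\to0$, or if $\|T_k\|_2\to0$, then $T_k\to0$ in measure.
\item[{\rm(4)}] A trace preserving $*$-isomorphism between tracial $W^*$-probability spaces extends to a $*$-isomorphism between their algebras of affiliated operators.
\end{enumerate}
\end{theorem}

Reduced words in free $*$-subalgebras are orthogonal in $L^2(\M,\tau)$ unless they have the same length and the same sequence of indices $j_1,\dots,j_l$, in which case
\begin{equation}\label{inner}
\tau\big((b_1\cdots b_l)^*a_1\cdots a_l\big)=\prod_{i=1}^l\tau(b_i^*a_i).
\end{equation}
The tracial von Neumann algebra generated by free subalgebras is determined by these subalgebras (see \cite{VDN}). By part (4) above, whether a polynomial relation $F(X)=0$ holds therefore depends only on the distributions of $X_1,\dots,X_n$.

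For bounded variables, (\ref{inner}) immediately decides which monomials are linearly independent. In the unbounded case the inner products need not exist. The next lemma will let us replace unbounded variables by bounded nilpotent ones.

\begin{lemma}\label{similar}
Let $Y$ be a selfadjoint operator with infinite spectrum, affiliated with a factor $\mathcal A$ of type ${\rm II}_1$, and let $D\ge1$. There exists $N\in\mathcal A$ such that
\begin{enumerate}
\item[{\rm(a)}] $1,N,\dots,N^D$ are nonzero and pairwise orthogonal in $L^2(\mathcal A,\tau)$;
\item[{\rm(b)}] for each $s\in\mathbb R$ there is an invertible $g\in\mathcal A$ with $Y+sN=gYg^{-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose disjoint compact intervals $I_0,\dots,I_D$ such that the projections $e_l=\chi_{I_l}(Y)$ are nonzero, and put $e=e_0+\dots+e_D$. Choose nonzero projections $f_l\le e_l$ of equal trace, and partial isometries $v_l\in\mathcal A$ with $v_l^*v_l=f_{l-1}$ and $v_lv_l^*=f_l$. Then $N=v_1+\dots+v_D$ satisfies (a).

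The element $T=Ye+sN$ of $e\mathcal Ae$ is lower triangular with respect to $e_0,\dots,e_D$, and its diagonal entry $Ye_l$ has spectrum in $I_l$. Let $\pi_l\in e\mathcal Ae$ be the Riesz idempotent of $T$ corresponding to $I_l$. It is lower triangular, with diagonal part $e_l$. Moreover, $\pi_le_m=0$ for $m>l$, because $(z-T)^{-1}e_m$ is analytic outside $I_m\cup\dots\cup I_D$. Since $Ne_l=e_{l+1}Ne_l$ for $l<D$, and $Ne_D=0$, we obtain
$$T\pi_le_l=\pi_lTe_l=\pi_le_lY.$$
Hence $g=1-e+\sum_l\pi_le_l$ satisfies $(Y+sN)g=gY$. As $g-1$ is strictly lower triangular, $g$ is invertible.
\end{proof}

Given positive integers $d_1,\dots,d_n$, define the \emph{weight} of the monomial $x_{j_1}\cdots x_{j_l}$ to be $d_{j_1}+\dots+d_{j_l}$. The empty monomial $1$ has weight zero. When all $d_j$ equal one, the weight is the degree.

Relations and atoms of polynomials in free variables are studied in much greater depth in \cite{ACSY}. We give a direct proof of the statement we need.

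\begin{proposition}\label{independence}
Let $u$ be a monomial of weight $D$, and assume that $X_k$ has infinite spectrum whenever $x_k$ occurs in $u$. Then $u(X)$ is not a linear combination of the operators $a(X)$, where $a\ne u$ ranges over the monomials of weight at most $D$.
\end{proposition}

\begin{proof}
The case $D=0$ is trivial. Let $D\ge1$, and suppose that $F(X)=0$ for some $F=u-\sum_ac_aa$, with $a$ as in the statement. We may assume that $\M$ is the free product of ${\rm II}_1$ factors $\mathcal A_1,\dots,\mathcal A_n$, and that $X_k$ is affiliated with $\mathcal A_k$.

We claim that
\begin{equation}\label{conj}
F(g_1X_1g_1^{-1},\dots,g_nX_ng_n^{-1})=0
\end{equation}
for all invertible $g_k\in\mathcal A_k$. If the $g_k$ are unitary, the conjugated variables are free and have the same distributions as before, so (\ref{conj}) holds. In general, write $g_k=w_ke^{h_k}$, with $w_k$ unitary and $h_k$ selfadjoint. Assume first that every $h_k$ has finite spectrum, and replace $g_k$ by $w_ke^{\zeta h_k}$, $\zeta\in\mathbb C$. The left hand side of (\ref{conj}) becomes a finite sum $\sum_\lambda e^{\lambda\zeta}T_\lambda$, with distinct real $\lambda$ and with $T_\lambda\in\Mt$. This sum vanishes for $\zeta\in i\mathbb R$. Therefore all $T_\lambda$ are zero, and the sum vanishes for $\zeta=1$ as well. The claim follows by approximating arbitrary $h_k$ in norm and using Theorem \ref{affiliated} (1).

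If $x_k$ occurs in $u$, let $N_k\in\mathcal A_k$ be the element provided by Lemma \ref{similar} for $X_k$ and $D$. Otherwise let $N_k=0$. By (\ref{conj}),
$$F(X_1+s^{d_1}N_1,\dots,X_n+s^{d_n}N_n)=0,\qquad s\in\mathbb R.$$
This is a polynomial in $s$ with coefficients in $\Mt$. The vanishing of the coefficient of $s^D$ means that
$$u(N_1,\dots,N_n)=\sum c_a\,a(N_1,\dots,N_n),$$
where the sum is over those $a\ne u$ of weight $D$ which involve only letters occurring in $u$. Every monomial in this equation is a product $N_{k_1}^{m_1}\cdots N_{k_l}^{m_l}$ with $k_i\neq k_{i+1}$ and $1\le m_i\le D$. By Lemma \ref{similar} (a) these products are reduced words, and by (\ref{inner}) they are nonzero and pairwise orthogonal. This is a contradiction.
\end{proof}

\section{Behavior at infinity of the conditional expectation of the resolvent}\label{s12}

Biane's subordination theorem \cite{Biane} states that the conditional expectation of $(z-X_1-X_2)^{-1}$ onto $W^*(X_1)$ equals $(\omega(z)-X_1)^{-1}$, where $\omega$ is an analytic self-map of the upper half-plane $\mathbb C^+$. In particular, this conditional expectation is a function of $X_1$ which tends to zero at infinity. Our aim is to prove the same decay for polynomials.

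For bounded variables, subordination was extended to polynomials in \cite{BMS}, and the effect of an outlying eigenvalue of one variable was studied in \cite{BBC}. We need estimates which survive when the variables cease to be bounded, and we derive them from the identity (\ref{key}) below. The decomposition of $L^2$ used in its proof comes from the construction of free products \cite{VDN}; compare its use in \cite{Lenczewski}.

Write $P=\sum_mc_mm$, where $m$ runs over monomials. Let $\mathcal D$ be the finite set of pairs $(a,b)$ of monomials for which $c_{ax_1b}\ne0$.

\begin{proposition}\label{fibre}
Assume that $X_1,\dots,X_n$ are bounded. Let $P=P^*$, let $\mathcal G=(i-P(X))^{-1}$, and let $\mu_1$ be the distribution of $X_1$. There exist continuous functions $\beta_b\colon\mathbb R\to\mathbb C$, indexed by the monomials $b$, with the following properties.
\begin{enumerate}
\item[{\rm(1)}] If $r=\beta_1$ is the function attached to the empty monomial, then
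$$\tau(f(X_1)\mathcal G)=\int_{\mathbb R}f(y)r(y)\,d\mu_1(y)$$
for all bounded Borel functions $f$.
\item[{\rm(2)}] For every $y\in\mathbb R$,
\begin{equation}\label{key}
\Big\|\mathcal G\Big(1+\sum_{(a,b)\in\mathcal D}c_{ax_1b}\,\beta_b(y)\,a(X)(y-X_1)\Big)\Big\|_2\le1 .
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\mathcal A=W^*(X_1)$, and let $\mathcal B$ be the von Neumann algebra generated by $X_2,\dots,X_n$. These two algebras are free, and we may assume that they generate $\M$. Let $H^\circ\subset L^2(\M,\tau)$ be the closed span of the reduced words in $\mathcal A$ and $\mathcal B$ whose last letter belongs to $\mathcal B$, and let $H=\mathbb C1\oplus H^\circ$. Then $H$ is invariant under left multiplication by $\mathcal B$, and $H^\circ$ is invariant under left multiplication by $\mathcal A$.

For $y\in\mathbb R$, consider the bounded selfadjoint operator $T_y=y\oplus X_1|_{H^\circ}$ on $H$. Writing $\tau(h)=\langle h,1\rangle$, we have, in $L^2(\M,\tau)$,
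\begin{equation}\label{Ty}
T_yh=X_1h+\tau(h)(y-X_1),\qquad h\in H.
\end{equation}
For a polynomial $F$, denote by $F_y$ the operator $F(T_y,X_2,\dots,X_n)$ on $H$. As $P_y$ is selfadjoint, the vector $w_y=(i-P_y)^{-1}1$ satisfies $\|w_y\|_2\le1$. We define $\beta_b(y)=\tau(b_yw_y)$.

By (\ref{inner}), the map $h\otimes f\mapsto hf(X_1)$ extends to a unitary operator from $H\otimes L^2(\mu_1)=L^2(\mu_1;H)$ onto $L^2(\M,\tau)$. Under this identification, left multiplication by $X_k$, $k\ge2$, acts on each fibre $H$ as $X_k$. Since
$$X_1hf(X_1)=\tau(h)X_1f(X_1)+\big(X_1(h-\tau(h))\big)f(X_1),$$
left multiplication by $X_1$ acts on the fibre over $y$ as $T_y$. Consequently $\mathcal G$ corresponds to the function $y\mapsto w_y$. Taking its inner product with the function $y\mapsto\overline{f(y)}1$ gives (1).

To prove (2), replace $T_y$ by $X_1$ in each monomial, one letter at a time, starting from the left. By (\ref{Ty}),
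$$P_yh-P(X)h=\sum_{(a,b)\in\mathcal D}c_{ax_1b}\,\tau(b_yh)\,a(X)(y-X_1),\qquad h\in H.$$
For $h=w_y$ this yields
$$(i-P(X))w_y=1+\sum_{(a,b)\in\mathcal D}c_{ax_1b}\,\beta_b(y)\,a(X)(y-X_1).$$
Thus the vector in (\ref{key}) is $w_y$.
\end{proof}

We return to variables with arbitrary distributions.

\begin{definition}\label{terminal}
The variable $X_j$ is terminal in $P$ if, for some choice of the weights $d_1,\dots,d_n$, one of the monomials of maximal weight in $P$ has the form $ux_j$, and $X_k$ has infinite spectrum for each $k\ne j$ such that $x_k$ occurs in $u$.
\end{definition}

For example, if $P$ has degree $p\ge1$ and contains $x_j^p$, which is Zinger's condition, then $X_j$ is terminal in $P$ for all distributions. If all the spectra are infinite, it is enough that some monomial of degree $p$ in $P$ ends in $x_j$. Thus in this case both variables are terminal in $x_1x_2+x_2x_1$ and in $i(x_1x_2-x_2x_1)$.

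\begin{theorem}\label{escape}
Let $P=P^*$, and assume that $X_j$ is unbounded and terminal in $P$. Put $e_t=\chi_{(t,\infty)}(|X_j|)$. There exists a constant $C$ such that, for all sufficiently large $t$,
$$\tau\big(e_t(1+P(X)^2)^{-1}\big)\le\frac Ct\,\tau(e_t).$$
\end{theorem}

\begin{proof}
We take $j=1$. Let $ux_1$ be the monomial in Definition \ref{terminal}. Let $V\subset\Mt$ be the finite dimensional space spanned by the operators $a(X)$, $(a,b)\in\mathcal D$, and fix a norm $\|\cdot\|_V$ on it.

Since $ux_1$ has maximal weight, the weight of $a$ does not exceed that of $u$ for any $(a,b)\in\mathcal D$, and $(u,b)\in\mathcal D$ only for $b=1$. The unbounded operator $X_1$ has infinite spectrum, so Proposition \ref{independence} applies to $u$. It provides a linear functional $\ell$ on $V$ such that
\begin{equation}\label{ell}
\ell(u(X))=1,\qquad \ell(a(X))=0\quad\text{for }(a,b)\in\mathcal D,\ a\ne u .
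\end{equation}

For $N\in\mathbb N$, let $X^N$ be the tuple of bounded free variables $X_k^N=X_k\chi_{[-N,N]}(X_k)$. Then $\delta_N=\max_k\rk(X_k-X_k^N)$ tends to zero. Put
$$\mathcal G=(i-P(X))^{-1},\qquad \mathcal G_N=(i-P(X^N))^{-1}.$$
Denote by $\beta_b^N$ and $r_N$ the functions which Proposition \ref{fibre} associates with $X^N$, and set
$$A_{N,y}=\sum_{(a,b)\in\mathcal D}c_{ax_1b}\beta_b^N(y)\,a(X),\qquad
A'_{N,y}=\sum_{(a,b)\in\mathcal D}c_{ax_1b}\beta_b^N(y)\,a(X^N).$$
Then $A_{N,y}\in V$, and (\ref{ell}) gives
\begin{equation}\label{extract}
\ell(A_{N,y})=c_{ux_1}r_N(y).
\end{equation}

We have no bound on the numbers $\beta^N_b(y)$, but none is needed in order to estimate ranks. By Theorem \ref{affiliated} (2) and the identity $\mathcal G-\mathcal G_N=\mathcal G(P(X)-P(X^N))\mathcal G_N$, there is a constant $K\ge1$, depending only on $P$, such that
$$\rk(\mathcal G-\mathcal G_N)\le K\delta_N,\qquad \rk(A_{N,y}-A'_{N,y})\le K\delta_N .$$
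Let $w_{N,y}=\mathcal G_N\big(1+A'_{N,y}(y-X_1^N)\big)$. These rank estimates and (\ref{key}) show that
\begin{equation}\label{split}
\mathcal G\big(1+A_{N,y}(y-X_1)\big)=w_{N,y}+E_{N,y},
\end{equation}
where $\|w_{N,y}\|_2\le1$ and $\rk E_{N,y}\le3K\delta_N$.

We claim that there is a constant $C>0$ such that
\begin{equation}\label{claim}
|y\,r_N(y)|\le C\qquad\text{whenever }N\ge C\text{ and }|y|\ge C.
\end{equation}
Otherwise there are sequences $N_k\to\infty$ and $|y_k|\to\infty$ with $|y_kr_{N_k}(y_k)|\to\infty$. Write $A_k=A_{N_k,y_k}$. By (\ref{extract}), $|y_k|\,\|A_k\|_V\to\infty$. Along a subsequence, $B_k=A_k/\|A_k\|_V$ converges in $V$, and hence in measure, to some $B\ne0$. Dividing (\ref{split}) by $y_k\|A_k\|_V$, we obtain
$$\frac{\mathcal G}{y_k\|A_k\|_V}+\mathcal GB_k\Big(1-\frac{X_1}{y_k}\Big)
=\frac{w_{N_k,y_k}}{y_k\|A_k\|_V}+\frac{E_{N_k,y_k}}{y_k\|A_k\|_V}.$$
By parts (1) and (3) of Theorem \ref{affiliated}, the left hand side converges in measure to $\mathcal GB$, and the right hand side to zero. Since $\mathcal G$ is invertible in $\Mt$, it follows that $B=0$. This contradiction proves (\ref{claim}).

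Now let $C\le t<t'\le N$, and $e=\chi_{(t,t']}(|X_1|)=\chi_{(t,t']}(|X_1^N|)$. By Proposition \ref{fibre} (1) and (\ref{claim}), we have $|\tau(e\mathcal G_N)|\le(C/t)\tau(e)$. The operator $\mathcal G-\mathcal G_N$ has norm at most $2$ and rank at most $K\delta_N$, so $\tau(e\mathcal G_N)\to\tau(e\mathcal G)$. Letting first $N$ and then $t'$ tend to infinity, we get $|\tau(e_t\mathcal G)|\le(C/t)\tau(e_t)$. It remains to note that $-\Im\mathcal G=(1+P(X)^2)^{-1}$.
\end{proof}

\section{Boundedness for variables which are terminal in two free statistics}\label{s13}

We shall use only one consequence of the freeness of the two statistics. It is contained in Voiculescu's computation of the distribution of a product of free projections (see \cite{VDN}, Section 3.6).

\begin{theorem}\label{projections}
If $p$ and $q$ are free projections and $\tau(p)+\tau(q)\le1$, then $\|pq\|\le\sqrt{\tau(p)}+\sqrt{\tau(q)}$.
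\end{theorem}

The following lemma says that two free variables cannot be large at the same time. It has no analogue for classically independent variables.

\begin{lemma}\label{twostates}
Let $S$ and $T$ be free selfadjoint random variables. There is no sequence of states $\varphi_k$ on $\M$ for which both $\varphi_k((1+S^2)^{-1})$ and $\varphi_k((1+T^2)^{-1})$ tend to zero.
\end{lemma}

\begin{proof}
Choose $M$ so large that $p=\chi_{(M,\infty)}(|S|)$ and $q=\chi_{(M,\infty)}(|T|)$ have traces at most $1/16$. By Theorem \ref{projections},
$$\|p+q\|=\left\|\begin{bmatrix}p&pq\\ qp&q\end{bmatrix}\right\|\le1+\|pq\|\le\frac32.$$
On the other hand, $1-p\le(1+M^2)(1+S^2)^{-1}$, and similarly for $q$ and $T$. A sequence as in the statement would therefore satisfy $\varphi_k(p+q)\to2$, which is impossible.
\end{proof}

We arrive at the principal result of the chapter.

\begin{theorem}\label{main}
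Let $X_1,\dots,X_n$ be free selfadjoint random variables with arbitrary distributions, and let $P,Q$ be selfadjoint polynomials such that $P(X)$ and $Q(X)$ are free. Then:
\begin{enumerate}
\item[{\rm(1)}] Every $X_j$ which is terminal in both $P$ and $Q$ is bounded.
\item[{\rm(2)}] If $P$ and $Q$ have degrees $p,q\ge1$, and contain the monomials $x_j^p$ and $x_j^q$, respectively, then $X_j$ is bounded.
\item[{\rm(3)}] If $X$ is a free sample from $\mu$, the polynomials $P$ and $Q$ are nonconstant, and $P$ is symmetric, then $\mu$ has compact support.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that $X_j$ is unbounded and terminal in both polynomials. The projections $e_k=\chi_{(k,\infty)}(|X_j|)$, $k\in\mathbb N$, are nonzero, so $\varphi_k(a)=\tau(e_ka)/\tau(e_k)$ defines a state on $\M$. By Theorem \ref{escape}, both $\varphi_k((1+P(X)^2)^{-1})$ and $\varphi_k((1+Q(X)^2)^{-1})$ tend to zero. This contradicts Lemma \ref{twostates} and proves (1). Part (2) is a special case of (1).

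To prove (3), assume that the support of $\mu$ is unbounded. Then every $X_k$ has infinite spectrum. Let $x_j$ be the last letter of a monomial of highest degree in $Q$. By symmetry, $P$ also has a monomial of highest degree ending in $x_j$. Hence $X_j$ is bounded by (1), a contradiction.
\end{proof}

Theorem \ref{escape} is applied to each statistic separately, so the two statistics need not be built from the same free tuple. For finite linear forms the solutions are described in \cite{CG}. The following statement also covers series, with no restriction on their coefficients.

\begin{corollary}\label{series}
\begin{enumerate}
\item[{\rm(a)}] Let $W,Y,Z$ be selfadjoint random variables such that $W$ is free from $Y$, $W$ is free from $Z$, and $W+Y$ is free from $W+Z$. Then $W$ is bounded.
\item[{\rm(b)}] Let $X_1,X_2,\dots$ be free selfadjoint random variables, and let $a_k,b_k\in\mathbb R$. If $\sum_ka_kX_k$ and $\sum_kb_kX_k$ converge in measure and their sums are free, then $X_j$ is bounded whenever $a_jb_j\ne0$.
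\end{enumerate}
\end{corollary}

\begin{proof}
For (a), repeat the proof of Theorem \ref{main} (1), applying Theorem \ref{escape} to the polynomial $x_1+x_2$ and to the pairs $(W,Y)$ and $(W,Z)$. For (b), take $W=X_j$, $Y=a_j^{-1}\sum_{k\ne j}a_kX_k$ and $Z=b_j^{-1}\sum_{k\ne j}b_kX_k$. By the completeness in Theorem \ref{affiliated} (1), $Y$ and $Z$ are affiliated with the von Neumann algebra generated by the $X_k$, $k\neq j$. Hence (a) applies.
\end{proof}

\begin{remark}{\rm
Neither requirement in Definition \ref{terminal} can be omitted. Let $X_1$ be arbitrary and $Q=x_1$. If $X_2$ is a centered semicircular variable, then $X_2X_1X_2$ is free from $X_1$. This is known for bounded $X_1$ \cite{NS96}, and follows in general by truncation. So it is not enough that $x_1$ occurs somewhere in a monomial of highest degree. If instead $X_2^2=1$ and $\tau(X_2)=0$, take
$$P=x_1(x_2^2-1)+(x_2^2-1)x_1+x_2x_1x_2 .$$
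Then $P(X)=X_2X_1X_2$ is free from $X_1$, directly from Definition \ref{free}, although $P$ contains $x_2^2x_1$. So some condition on the spectra is needed.}
\end{remark}

\chapter{Free samples with a statistic free from a linear form}

Throughout this chapter, $X=(X_1,\dots,X_n)$, $n\ge2$, is a free sample from an arbitrary Borel probability measure $\mu$ on $\mathbb R$. In the first section we allow statistics of any degree and prove regularity properties of $\mu$. In the second we identify $\mu$ for statistics of degree two.

\section{Regularity for distributions with a statistic free from the sample mean}\label{s21}

Let $L=X_1+\dots+X_n$, and let
$$G(\omega)=\int_{\mathbb R}\frac{d\mu(y)}{\omega-y},\qquad\omega\in\mathbb C\setminus\operatorname{supp}\mu,$$
be the Cauchy transform of $\mu$. The expansion of the resolvent of $L$ used in the next proof is well known; see Haagerup \cite{Haagerup} and Lehner \cite{LehnerSpectra}. The functional $F\mapsto\Phi_F$ is a conditionally free product in the sense of \cite{BLS}. What matters for us is its value on the line $s=0$.

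\begin{proposition}\label{Phi}
Assume that $\mu$ has compact support and mean $m_1$. There is a linear map $F\mapsto\Phi_F$ from $\mathbb C\langle x_1,\dots,x_n\rangle$ to the ring $\mathbb C[\omega,s]$, with $\Phi_1=1$, such that:
\begin{enumerate}
\item[{\rm(a)}] $\Phi_F(\omega,0)=F(\omega,\dots,\omega)$;
\item[{\rm(b)}] if $F=F^*$ and $F(X)$ is free from $L$, then $\Phi_F(\omega,1/G(\omega))=\tau(F(X))$ for all large $|\omega|$;
\item[{\rm(c)}] with $R=\omega-s$, we have $\Phi_{x_j}=R$, $\Phi_{x_j^2}=R^2+s(R-m_1)$, and $\Phi_{x_jx_k}=R^2$ for $j\ne k$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $k\ge1$, let $f_k(y)=y^k-\tau(X_1^k)$, and define the polynomial
$$f_k^\sharp(\omega)=\int_{\mathbb R}\frac{f_k(\omega)-f_k(y)}{\omega-y}\,d\mu(y).$$
The constant $1$ and the products $F=f_{k_1}(x_{j_1})\cdots f_{k_l}(x_{j_l})$, $j_i\neq j_{i+1}$, form a basis of $\mathbb C\langle x_1,\dots,x_n\rangle$. For such a product we set
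$$\Phi_F(\omega,s)=\prod_{i=1}^l\big(f_{k_i}(\omega)-sf^\sharp_{k_i}(\omega)\big).$$
Property (a) is clear. Property (c) follows from $f_1^\sharp=1$ and $f_2^\sharp(\omega)=\omega+m_1$.

Let now $|\omega|$ be large, let $s=1/G(\omega)=\omega+O(1)$, and put $A_j=s(\omega-X_j)^{-1}-1$. Then $\tau(A_j)=0$ and $\|A_j\|=O(1/|\omega|)$, so the series
$$S=1+\sum_{l\ge1}\ \sum_{j_1\ne j_2,\dots,j_{l-1}\ne j_l}A_{j_1}\cdots A_{j_l}$$
converges in norm, and $\tau(S)=1$. If $S_j$ is the sum of the terms beginning with $A_j$, then $S_j=A_j(S-S_j)$, and hence
$$S_j=(1+A_j)^{-1}A_jS=\Big(1-\frac{\omega-X_j}{s}\Big)S.$$
Substituting this into $S=1+\sum_jS_j$, we find that
$$S=s\,\big(n\omega-(n-1)s-L\big)^{-1}\in W^*(L).$$
Since $\tau(f_k(X_j)A_j)=f_k(\omega)-sf_k^\sharp(\omega)$, formula (\ref{inner}) gives $\tau(F(X)S)=\Phi_F(\omega,s)$ for all elements $F$ of the basis, and so for all polynomials. If $F(X)$ is free from $L$, then $\tau(F(X)S)=\tau(F(X))\tau(S)=\tau(F(X))$. This proves (b).
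\end{proof}

\begin{theorem}\label{regularity}
Let $X$ be a free sample from a probability measure $\mu$ on $\mathbb R$. Assume that some polynomial statistic $P(X)$, not a scalar multiple of the identity, is free from $X_1+\dots+X_n$. Then:
\begin{enumerate}
\item[{\rm(1)}] The support of $\mu$ is compact.
\item[{\rm(2)}] There are polynomials $q_1,\dots,q_d$ such that
$$G(\omega)^d=q_1(\omega)G(\omega)^{d-1}+\dots+q_d(\omega),\qquad\omega\in\mathbb C^+.$$
\item[{\rm(3)}] The measure $\mu$ is absolutely continuous. Its density is continuous on $\mathbb R$ and analytic outside a finite set, and its support is a finite union of intervals.
\end{enumerate}
\end{theorem}

\begin{proof}
The polynomial $x_1+\dots+x_n$ is symmetric, so (1) follows from Theorem \ref{main} (3).

We may now apply Proposition \ref{Phi}. Let $v=\tau(P(X)^2)-\tau(P(X))^2$, which is positive because $P(X)$ is not scalar, and consider the polynomial
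$$\Psi=\Phi_{P^2}-\Phi_P^2-v .$$
By parts (a) and (b) of the proposition,
\begin{equation}\label{Psi}
\Psi(\omega,0)=-v\ \text{ for all }\omega,\qquad\Psi(\omega,1/G(\omega))=0\ \text{ for large }|\omega|.
\end{equation}
The first equation means that $\Psi=v\big(-1+\sum_{k=1}^dq_k(\omega)s^k\big)$ for some polynomials $q_k$. Multiplying the second equation by $G(\omega)^d/v$ gives (2) for large $|\omega|$, and hence on all of $\mathbb C^+$.

The equation in (2) is monic, so $G$ is bounded on bounded subsets of $\mathbb C^+$. For $y\in\mathbb R$, the set of limit points of $G(\omega)$ as $\omega\to y$ in $\mathbb C^+$ is a decreasing intersection of compact connected sets, and so is connected. It consists of roots of the equation at $\omega=y$, and is therefore a single point. Thus $G$ extends continuously to $\mathbb C^+\cup\mathbb R$. By the Stieltjes inversion formula, $\mu$ has the continuous density $-\Im G/\pi$.

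Finally, $G$ is a root of one of the irreducible factors of the equation in (2), and the discriminant of this factor has finitely many zeros. At every other real point, $G$ continues analytically, by the implicit function theorem. On each of the finitely many resulting intervals, the density either vanishes identically or has only isolated zeros. This proves (3).
\end{proof}

For instance, if $\mu$ has an atom, or is an arcsine or a uniform distribution, then no nonscalar polynomial statistic is free from the sample mean.

\section{Characterizations of the semicircle law by statistics of degree two}\label{s22}

We count point masses among the semicircle laws. The free cumulants $\kappa_m$ are multilinear functionals on $\M$. We record the facts about them which will be used; proofs can be found in \cite{NS}.

\begin{theorem}\label{cumulants}
\begin{enumerate}
\item[{\rm(1)}] Families of bounded selfadjoint random variables generate free algebras if and only if all their mixed cumulants vanish.
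\item[{\rm(2)}] A bounded selfadjoint $Y$ is semicircular if and only if $\kappa_m(Y,\dots,Y)=0$ for all $m\ge3$.
\item[{\rm(3)}] For $c,y,z\in\M$ and $m\geq 0$,
\begin{align*}
\kappa_{m+1}(c,\dots,c,yz)={}&\kappa_{m+2}(c,\dots,c,y,z)\\
&+\sum_{l=0}^m\kappa_{m-l+1}(c,\dots,c,y)\,\kappa_{l+1}(c,\dots,c,z).
\end{align*}
\end{enumerate}
\end{theorem}

The following characterization is due to Hiwatashi, Nagisa and Yoshida \cite{HNY} for compactly supported measures, and to Chistyakov, G\"otze and Lehner \cite{CGL} for measures of finite variance. The new step is the reduction to compact support. The computation which follows it is the usual one for bounded variables (compare \cite{Lehner}), and we include it for completeness.

\begin{theorem}\label{quadratic}
Let $X$ be a free sample from an arbitrary probability measure $\mu$ on $\mathbb R$. Let $A=(a_{jk})$ be a real symmetric $n\times n$ matrix and $b\in\mathbb R^n$ a vector such that
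$$Ab=0,\qquad\sum_{j=1}^na_{jj}b_j^m\ne0\quad\text{for all }m\ge1.$$
Then $L_b=\sum_jb_jX_j$ and $Q=\sum_{j,k}a_{jk}X_jX_k$ are free if and only if $\mu$ is a semicircle law. In particular, the sample mean $\overline X=\frac1n\sum_jX_j$ and the sample variance $\frac1n\sum_j(X_j-\overline X)^2$ are free if and only if $\mu$ is a semicircle law.
\end{theorem}

\begin{proof}
Assume that $L_b$ and $Q$ are free. The hypothesis for $m=1$ provides an index $j$ with $a_{jj}b_j\ne0$. By Theorem \ref{main} (2), $X_j$ is bounded, so $\mu$ has compact support. Write $\kappa_m=\kappa_m(X_1,\dots,X_1)$. For $m\ge1$, parts (1) and (3) of Theorem \ref{cumulants} give
$$0=\kappa_{m+1}(L_b,\dots,L_b,Q)=\kappa_{m+2}\sum_ja_{jj}b_j^m+\sum_{l=0}^m\kappa_{m-l+1}\kappa_{l+1}\sum_{j,k}a_{jk}b_j^{m-l}b_k^l .$$
Suppose that $\kappa_r=0$ for $3\le r\le m+1$; for $m=1$ this condition is empty. A nonzero term in the sum over $l$ must have $l\le1$ and $m-l\le1$. As $m\ge1$, one of the exponents $l$, $m-l$ then equals one, and the term vanishes because $Ab=0$. Hence $\kappa_{m+2}=0$. By induction, $\mu$ is a semicircle law.

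Conversely, let $\mu$ be a semicircle law. Diagonalizing $A$ shows that $Q$ is a polynomial in the forms $\sum_jv_jX_j$ with $v\perp b$. All mixed cumulants of these forms and $L_b$ vanish, so $Q$ is free from $L_b$.

The last statement corresponds to $b_j=1/n$ and $a_{jk}=\delta_{jk}/n-1/n^2$.
\end{proof}

When the linear form is the sample mean, the results of Section \ref{s21} allow us to dispense with the condition $Ab=0$, and to admit terms of degree one.

\begin{theorem}\label{degreetwo}
Let $X$ be a free sample from an arbitrary probability measure $\mu$ on $\mathbb R$. Let $P=\sum_{j,k}a_{jk}x_jx_k+\sum_jc_jx_j$ be selfadjoint, and assume that the numbers
$$\alpha=\sum_ja_{jj},\qquad\beta=\sum_{j,k}a_{jk},\qquad\gamma=\sum_jc_j$$
are not all zero, as is the case whenever $P\neq0$ is symmetric. If $P(X)$ is not scalar and is free from the sample mean, then $\beta=\gamma=0$ and $\mu$ is a semicircle law.
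\end{theorem}

\begin{proof}
By Theorem \ref{regularity}, $\mu$ has compact support and is not a point mass. By Proposition \ref{Phi}, the nonconstant polynomial
$$C(\omega,s)=\Phi_P-\tau(P(X))=\alpha s(R-m_1)+\beta R^2+\gamma R-\tau(P(X)),\qquad R=\omega-s,$$
vanishes at $(\omega,1/G(\omega))$ for all large $|\omega|$. No polynomial of degree one has this property, since otherwise $1/G$ would be affine and $\mu$ would be a point mass. By the identity theorem, $C$ is therefore irreducible, of degree two.

The polynomial $\Psi$ in (\ref{Psi}) has infinitely many zeros in common with $C$, so $C$ divides $\Psi$, by B\'ezout's theorem. Setting $s=0$, we see that $\beta\omega^2+\gamma\omega-\tau(P(X))$ divides the nonzero constant $-v$. Hence $\beta=\gamma=0$ and $\alpha\ne0$. Consequently $s(\omega-s-m_1)$ equals a constant $\sigma^2$ when $s=1/G(\omega)$; that is,
$$\sigma^2G(\omega)^2-(\omega-m_1)G(\omega)+1=0 .$$
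Expanding at infinity shows that $\sigma^2$ is the variance of $\mu$. The solution of this equation which tends to zero at infinity is the Cauchy transform of the semicircle law with mean $m_1$ and variance $\sigma^2$.
\end{proof}

We do not know whether the semicircle laws are the only measures satisfying the hypothesis of Theorem \ref{regularity}.

\begin{thebibliography}{99}

\bibitem{ACSY} O. Arizmendi, G. C\'ebron, R. Speicher and S. Yin, \emph{Universality of free random variables: atoms for non-commutative rational functions}, Adv. Math. \textbf{443} (2024), 109595.

\bibitem{BBC} S. T. Belinschi, H. Bercovici and M. Capitaine, \emph{On the outlying eigenvalues of a polynomial in large independent random matrices}, Int. Math. Res. Not. (2021), no. 4, 2588--2641.

\bibitem{BMS} S. T. Belinschi, T. Mai and R. Speicher, \emph{Analytic subordination theory of operator-valued free additive convolution and the solution of a general random matrix problem}, J. Reine Angew. Math. \textbf{732} (2017), 21--53.

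\bibitem{BV} H. Bercovici and D. Voiculescu, \emph{Free convolution of measures with unbounded support}, Indiana Univ. Math. J. \textbf{42} (1993), 733--773.

\bibitem{Biane} P. Biane, \emph{Processes with free increments}, Math. Z. \textbf{227} (1998), 143--174.

\bibitem{BB} M. Bo\.zejko and W. Bryc, \emph{On a class of free L\'evy laws related to a regression problem}, J. Funct. Anal. \textbf{236} (2006), 59--77.

\bibitem{BLS} M. Bo\.zejko, M. Leinert and R. Speicher, \emph{Convolution and limit theorems for conditionally free random variables}, Pacific J. Math. \textbf{175} (1996), 357--388.

\bibitem{CG} G. P. Chistyakov and F. G\"otze, \emph{Characterization problems for linear forms with free summands}, arXiv:1110.1527.

\bibitem{CGL} G. P. Chistyakov, F. G\"otze and F. Lehner, \emph{Freeness of linear and quadratic forms in von Neumann algebras}, J. Funct. Anal. \textbf{261} (2011), 2829--2844.

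\bibitem{EFS} W. Ejsmont, U. Franz and K. Szpojankowski, \emph{Convolution, subordination and characterization problems in noncommutative probability}, Indiana Univ. Math. J. \textbf{66} (2017), 237--257.

\bibitem{Haagerup} U. Haagerup, \emph{On Voiculescu's $R$- and $S$-transforms for free non-commuting random variables}, Fields Inst. Commun. \textbf{12} (1997), 127--148.

\bibitem{HNY} O. Hiwatashi, M. Nagisa and H. Yoshida, \emph{The characterizations of a semicircle law by the certain freeness in a $C^*$-probability space}, Probab. Theory Related Fields \textbf{113} (1999), 115--133.

\bibitem{KLR} A. M. Kagan, Yu. V. Linnik and C. R. Rao, \emph{Characterization Problems in Mathematical Statistics}, Wiley, New York, 1973.

\bibitem{KS} T. Kawata and H. Sakamoto, \emph{On the characterisation of the normal population by the independence of the sample mean and the sample variance}, J. Math. Soc. Japan \textbf{1} (1949), 111--115.

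\bibitem{LehnerSpectra} F. Lehner, \emph{On the computation of spectra in free probability}, J. Funct. Anal. \textbf{183} (2001), 451--471.

\bibitem{Lehner} F. Lehner, \emph{Cumulants in noncommutative probability theory II. Generalized Gaussian random variables}, Probab. Theory Related Fields \textbf{127} (2003), 407--422.

\bibitem{Lenczewski} R. Lenczewski, \emph{Decompositions of the free additive convolution}, J. Funct. Anal. \textbf{246} (2007), 330--365.

\bibitem{Nelson} E. Nelson, \emph{Notes on non-commutative integration}, J. Funct. Anal. \textbf{15} (1974), 103--116.

\bibitem{Nica} A. Nica, \emph{$R$-transforms of free joint distributions and non-crossing partitions}, J. Funct. Anal. \textbf{135} (1996), 271--296.

\bibitem{NS96} A. Nica and R. Speicher, \emph{On the multiplication of free $N$-tuples of noncommutative random variables}, Amer. J. Math. \textbf{118} (1996), 799--837.

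\bibitem{NS} A. Nica and R. Speicher, \emph{Lectures on the Combinatorics of Free Probability}, Cambridge University Press, 2006.

\bibitem{VDN} D. V. Voiculescu, K. J. Dykema and A. Nica, \emph{Free Random Variables}, CRM Monograph Series 1, Amer. Math. Soc., 1992.

\bibitem{Zinger} A. A. Zinger, \emph{Independence of quasi-polynomial statistics and analytical properties of distributions}, Theory Probab. Appl. \textbf{3} (1958), 247--265.

\end{thebibliography}

\end{document}
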